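# Homogeneous Bismut Ricci flat manifolds: classification, generalized Ricci flow, and strong HKT examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a substitute for the Alekseevskii–Kimel'fel'd theorem in the presence of closed torsion. A compact simply connected manifold carries a homogeneous Bismut Ricci flat structure if and only if it is a quotient $(G_+\times G_-)/K$ in which the Lie algebra of $K$ embeds isometrically in both factors. The structures themselves are the solutions of one explicit matrix equation. In every nondegenerate torsion class we determine exactly when all invariant generalized Ricci flows are immortal, and we give a criterion for global convergence. Finally, we construct compact simply connected strong HKT and generalized hyperkähler manifolds that are not products of Lie groups and hyperkähler manifolds.

## 1. Introduction

A *pair* $(g,H)$ consists of a Riemannian metric and a closed 3-form. The connections $\nabla^\pm=\nabla\pm\frac12H$ have Ricci tensors
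$$\operatorname{Ric}^\pm=\operatorname{Ric}-\tfrac14H^2\mp\tfrac12d^*H .$$
The pair is *Bismut Ricci flat* (BRF) if these vanish. BRF pairs are the fixed points of the generalized Ricci flow
$$\dot g=-2\operatorname{Ric}+\tfrac12H^2,\qquad \dot H=d\beta,\qquad \beta=-d^*H. \tag{1}$$
Note that $\dot g-\beta=-2\operatorname{Ric}^+$. A pair is *homogeneous* if the isometries preserving $H$ act transitively.

### Previous results

Homogeneous Ricci flat manifolds are flat [AK]. Garcia-Fernandez and Streets [GS] asked whether homogeneous BRF pairs are Bismut flat.

* Podestà and Raffero [PR1, PR2] found counterexamples and classified the compact five-dimensional case. Lauret and Will [LW1] constructed a BRF pair on the "aligned" spaces $(G_1\times G_2)/K$ with $G_i$ simple, under an assumption on the isotropy representation. They proved uniqueness among diagonal metrics. In physics, such backgrounds go back to Guadagnini, Martellini and Mintchev [GMM]; see also [PT].
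* Gutiérrez [Gu] proved stability of the Lauret–Will pairs within certain families of invariant metrics. Instability was known in particular examples; see [FLS] and the introduction of [CYCN].
* The strongest general result is due to Chen, Yu, Chen and Ni [CYCN]. On a compact semisimple *group*, in the Cartan class of a *definite* form, every left-invariant flow converges to a BRF pair, and all such pairs are Bismut flat. They deduce that left-invariant BRF pairs on simple groups are bi-invariant.

The tools of [CYCN] are a splitting of Killing fields and a monotone energy. We use both, and prove the versions we need in Section 2. Our subject is the case they leave open: arbitrary isotropy and indefinite forms. This is where the non-flat examples occur, and their energy need not be proper there.

### The models

Let $G$ be compact and simply connected, $K$ closed and connected, and $M=G/K$. Pull-back to $G$ identifies $H^3(M;\mathbb R)$ with the space of invariant symmetric forms $Q$ on $\mathfrak g$ with $Q|_{\mathfrak k\times\mathfrak k}=0$, through the Cartan forms $Q([\cdot,\cdot],\cdot)$; see [LW2]. We call $(G,Q,K)$ an **isotropic triple** if such a $Q$ is nondegenerate.

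In that case $G=G_+\times G_-$ and $Q=\langle\,,\rangle_{\mathfrak g_+}-\langle\,,\rangle_{\mathfrak g_-}$ for invariant inner products. Either factor may be trivial or non-simple. The algebra $\mathfrak k$ is the graph of an isometric isomorphism $\sigma:\mathfrak k_+\to\mathfrak k_-$ between subalgebras of $\mathfrak g_\pm$. Put $\mathfrak p_\pm=\mathfrak g_\pm\ominus\mathfrak k_\pm$. The letters $u$ and $v$ always denote elements of $\mathfrak g_+$ and $\mathfrak g_-$ respectively.

Let $\mathcal B$ be the set of $K$-equivariant linear maps $A:\mathfrak g_+\to\mathfrak g_-$ such that
$$A|_{\mathfrak k_+}=\sigma,\qquad A\mathfrak p_+\subset\mathfrak p_-,\qquad \|A|_{\mathfrak p_+}\|<1 .$$
It is an open ball in $\operatorname{Hom}_K(\mathfrak p_+,\mathfrak p_-)$, whose centre $A_0$ vanishes on $\mathfrak p_+$.

For $a\in\mathfrak g$ let $X_a(p)=\frac d{dt}\big|_0\exp(-ta)p$, so that $[X_a,X_b]=X_{[a,b]}$. We write invariant tensors as forms on $\mathfrak g$ by evaluating them on the $X_a$ at $o=eK$. Each $A\in\mathcal B$ defines a pair by
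$$g_A(u+v,u+v)=|u|^2+|v|^2-2\langle Au,v\rangle, \tag{2}$$
$$\begin{aligned}H_A(u,u',u'')&=-\langle[u,u'],u''\rangle,& H_A(u,u',v)&=\langle A[u,u'],v\rangle,\\ H_A(v,v',v'')&=\langle[v,v'],v''\rangle,& H_A(u,v,v')&=-\langle Au,[v,v']\rangle .\end{aligned}\tag{3}$$
We call $(g_0,H_0):=(g_{A_0},H_{A_0})$ the **standard pair**.

Define endomorphisms of $\mathfrak p_-$ by
$$N_uv=(1-AA^*)^{-1}\big(A[u,A^*v]-[Au,v]\big)_{\mathfrak p_-},\qquad F(u,u')=[N_u,N_{u'}]+N_{[u,u']}.$$
With $\{x_i\}$ an orthonormal basis of $\mathfrak p_+$, define $\mathcal R(A):\mathfrak p_+\to\mathfrak p_-$ by
$$\langle\mathcal R(A)u,v\rangle=\sum_i\langle F(x_i,u)v,Ax_i\rangle. \tag{4}$$

### New results

**Theorem A (classification).** *The simply connected homogeneous BRF manifolds are exactly the products $\mathbb R^m\times(G/K,g_A,H_A)$, where $(G,Q,K)$ is an isotropic triple, $A\in\mathcal B$, and $\mathcal R(A)=0$. The standard pair is always BRF.*

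*In particular, a compact simply connected manifold carries a homogeneous BRF pair if and only if it is diffeomorphic to $G/K$ for some isotropic triple. Every nondegenerate class on every $G/K$ contains an invariant BRF pair.*

The standard pair extends those of [GMM, PR2, LW1] to any number of factors and any isotropy representation. The main point of the theorem is that there are no other spaces.

An **isotropic extension** of $\mathfrak k$ is a subalgebra $\mathfrak l\supsetneq\mathfrak k$ on which $Q$ vanishes. It is **toral** if $[\mathfrak l,\mathfrak l]\subset\mathfrak k$.

**Theorem B (the flow).** *Let $(G,Q,K)$ be an isotropic triple. Consider all $G$-invariant solutions of (1) in the class $Q$, not only those of the form (2)–(3).*

1. *Every solution exists for all $t\ge0$ if and only if every isotropic extension of $\mathfrak k$ is toral. Otherwise there are solutions starting arbitrarily close to the standard pair that become singular in finite time.*
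2. *If $\mathfrak k$ has no isotropic extension, every solution converges smoothly to a BRF pair as $t\to\infty$.*
3. *Each toral isotropic extension gives a curve of BRF pairs through the standard pair. This curve leaves every compact set of pairs and contains infinitely many homothety classes.*

Part 1 is new already for Lie groups. For example, on $S^3\times S^3$ with class $(p,q)$, all left-invariant solutions are immortal if and only if $pq(p+q)\ne0$. (When $pq=0$, take a product with a shrinking round sphere.) Part 1 also gives finite-time singularities arbitrarily near the standard pair on every $(G_1\times G_1)/\Delta K$ with $K\neq G_1$, when the two factors carry the same inner product.

For the spaces of Lauret and Will we obtain the following.

**Corollary C.** *Suppose $G_+$ and $G_-$ are simple and $\mathfrak k\ne0$. Then every invariant solution in the class $Q$ converges to the standard pair if and only if $\operatorname{Hom}_K(\mathfrak p_+,\mathfrak p_-)=0$. In that case the standard pair is the only $G$-invariant BRF pair, up to scaling and the sign of $H$.*

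A pair is *strong HKT* if there are $\nabla^+$-parallel orthogonal integrable complex structures $I_1,I_2,I_3$ satisfying the quaternion relations. It is *generalized hyperkähler* if there is also such a triple for $\nabla^-$. To my knowledge, all previously known compact simply connected examples are products of hyperkähler manifolds and Lie groups; compare [BS, BM].

**Theorem D.** *Let $2\le n\le2m$ and $r\ge1$. The standard pair on*
$$M=\big(SU(2m+1)\times SU(n+2r)\big)/\Delta SU(n)$$
*is strong HKT, and $\nabla^+$ has holonomy algebra $\mathfrak{su}(n)$. If $n$ is odd, the pair is generalized hyperkähler. The manifold $M$ is 2-connected and is not homotopy equivalent to a product of a compact Lie group and a compact hyperkähler manifold.*

The smallest example is $(SU(3)\times SU(4))/SU(2)$, of dimension 20. The complex structures are not $G$-invariant, so the rigidity theorem of [BM] does not apply.

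We do not solve $\mathcal R(A)=0$ in general, and Theorem B does not treat degenerate classes. Theorem A assumes nothing about the class: its proof produces a transitive group for which the class is nondegenerate.

## 2. Killing fields

We also write $H(X,Y)$ for the vector dual to $H(X,Y,\cdot)$. Then
$$\nabla^+_XY-\nabla^-_YX=[X,Y]. \tag{5}$$
A field $X$ is $\nabla^\pm$-parallel if and only if it is Killing and $dX^\flat=\pm\iota_XH$. Such a field preserves $H$, and hence both connections. We identify vector fields and 1-forms using $g$.

**Lemma 2.1.** *Let $(g,H)$ be a pair on a compact manifold. Let $X$ be a Killing field and $\xi$ a coclosed 1-form with $d\xi=\iota_XH$. Put $X^\pm=\frac12(X\pm\xi)$. Then*
$$\int\operatorname{Ric}^+(X^-,X^+)=\int|\nabla^+X^+|^2=\int|\nabla^-X^-|^2 .$$

*Proof.* We have
$$g(\nabla^+_YX^+,Z)+g(\nabla^-_ZX^-,Y)=\tfrac12(\mathcal L_Xg+d\xi-\iota_XH)(Y,Z)=0,$$
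so $\nabla^-X^-=-(\nabla^+X^+)^*$. By (5),
$$R^+(W,Y)Z=\nabla^+_W\nabla^+_YZ-\big(\nabla_Y^+(\nabla^+Z)\big)W-\nabla^+_{\nabla^-_WY}Z .$$
Tracing over $W$ gives
$$\operatorname{Ric}^+(Y,Z)=\operatorname{div}(\nabla^+_YZ)-Y(\operatorname{div}Z)-\operatorname{tr}(\nabla^+Z\circ\nabla^-Y).$$
Take $Y=X^-$ and $Z=X^+$, and integrate. ∎

Now let $(g,H)$ be any invariant pair on $G/K$. For $\omega\in\Lambda^2\mathfrak g^*$ put $\delta\omega(a,b,c)=\sum_{\rm cyc}\omega([a,b],c)$. With our conventions, $d=\delta$ on invariant 2-forms of $M$. Moreover $H$ has class $Q$ exactly when $H=-Q([\cdot,\cdot],\cdot)+\delta\omega$ on $\mathfrak g$ for some $\omega$.

If $a\mapsto\eta_a$ is an equivariant linear map $\mathfrak g\to\Omega^1(M)$ and $\psi(a,b)=\eta_a(X_b)(o)$, then
$$d\eta_a(b,c)=\psi(a,[b,c])-\psi([a,b],c)-\psi([c,a],b). \tag{6}$$

Since $\iota_{X_{[a,b]}}H=d\,\iota_{X_a}\iota_{X_b}H$ and $\mathfrak g=[\mathfrak g,\mathfrak g]$, each $\iota_{X_a}H$ is exact. As $b_1(M)=0$, it has a unique coclosed primitive $\xi_a$. The map $a\mapsto\xi_a$ is equivariant and depends smoothly on $(g,H)$.

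The function $\xi_a(X_a)$ is constant, because its differential is $\mathcal L_{X_a}\xi_a-\iota_{X_a}\iota_{X_a}H=0$. So for $\eta=\xi$ the symmetric part of $\psi$ is an invariant form, and (6) shows that it is the class $Q$ of $H$:
$$Q(a,a)=\xi_a(X_a)=|X_a^+|^2-|X_a^-|^2. \tag{7}$$

Fix an invariant inner product on $\mathfrak g$ and put
$$E=\sum_a\big(|X_a|^2+|\xi_a|^2\big),$$
summed over an orthonormal basis. By equivariance, $E$ is constant on $M$. For $K=\{e\}$ it is the energy of [CYCN].

**Lemma 2.2.** *Along an invariant solution of (1), $E$ is nonincreasing. Consequently*
$$g_t(a,a)\le E(0)|a|^2,\qquad Q(a,a)^2\le E(0)|a|^2\,g_t(a,a). \tag{8}$$

*Proof.* Integrate against the invariant probability measure, which is independent of $t$. Drop the index $a$. From $d\dot\xi=\iota_Xd\beta=-d\iota_X\beta$ we get $\dot\xi=-\iota_X\beta+df$ for some function $f$, and $df$ is $L^2$-orthogonal to $\xi$. Hence
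$$\frac d{dt}\int\big(|X|^2+|\xi|^2\big)=\int\big(\dot g(X,X)-\dot g(\xi,\xi)-2\beta(X,\xi)\big)=4\int(\dot g-\beta)(X^-,X^+).$$
By Lemma 2.1 this equals $-8\int|\nabla^+X^+|^2\le0$. Now (8) follows from (7) and the Cauchy–Schwarz inequality. ∎

## 3. The models and their curvature

Fix an isotropic triple and $A\in\mathcal B$.

**Lemma 3.1.** *Formulas (2) and (3) define an invariant pair of class $Q$. The fields $X_u$ are $\nabla^+$-parallel, and the fields $X_v$ are $\nabla^-$-parallel.*

*Proof.* Both forms are $K$-invariant. We have
$$g_A(u+v,u+v)=|v-Au|^2+|u|^2-|Au|^2, \tag{9}$$
so $g_A$ is positive semidefinite with kernel $\mathfrak k$. Formula (3) says that
$$H_A(u,u',\cdot)=-g_A([u,u'],\cdot),\qquad H_A(v,v',\cdot)=g_A([v,v'],\cdot). \tag{10}$$
These 1-forms vanish on $\mathfrak k$. For $z=z_++z_-\in\mathfrak k$, equivariance gives
$$H_A(z,u,v)=\langle A[z_+,u],v\rangle+\langle Au,[z_-,v]\rangle=0.$$
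So $H_A$ descends to $M$. It is closed and of class $Q$, because
$$H_A=-Q([\cdot,\cdot],\cdot)+\delta\omega_A,\qquad \omega_A(a,b)=\langle Aa_+,b_-\rangle-\langle Ab_+,a_-\rangle .$$

Apply (6) with $\eta_a=X_a^\flat$, so that $\psi=g_A$. Comparison with (3) gives $dX_u^\flat=\iota_{X_u}H_A$ and $dX_v^\flat=-\iota_{X_v}H_A$ at $o$. By equivariance these identities hold everywhere. ∎

Extend $\mathcal R(A)$ by zero on $\mathfrak k_+$. For $y\in\mathfrak p_-$ put $\hat y=A^*y+y$.

**Proposition 3.2.** *For $a,b\in\mathfrak g$, $u\in\mathfrak g_+$ and $v\in\mathfrak p_-$,*
$$R^+(a,b)u=0,\qquad R^+(a,b)v=\widehat{F(a_+,b_+)v},\qquad \operatorname{Ric}^+(a,b)=\langle\mathcal R(A)a_+,b_-\rangle .$$
*The family $\mathcal B$ is preserved by the flow (1), which becomes $\dot A=\mathcal R(A)$.*

*Proof.* Let $\Lambda_a=\nabla^+_{X_a}-\mathcal L_{X_a}$. By (5) this is the skew endomorphism field $\nabla^-X_a$. Thus $\Lambda_v=0$ and $\Lambda_u=H(X_u,\cdot)$. Since $[\mathcal L_{X_a},\Lambda_b]=\Lambda_{[a,b]}$,
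$$R^+(X_a,X_b)=[\Lambda_a,\Lambda_b]+\Lambda_{[a,b]}.$$

Write $T_oM=\mathfrak g_+\oplus\mathfrak p_-$. By (10), $\Lambda_u$ preserves $\mathfrak g_+$. For $v,y\in\mathfrak p_-$, formulas (2) and (3) give
$$g_A(u+v,\hat y)=\langle(1-AA^*)v,y\rangle,\qquad H_A(u,v,\hat y)=\langle A[u,A^*v]-[Au,v],y\rangle .$$
So the vectors $\hat y$ form the $g_A$-orthogonal complement of $\mathfrak g_+$, and $\Lambda_u$ induces $N_u$ on $T_oM/\mathfrak g_+=\mathfrak p_-$. Therefore $R^+(a,b)$ induces $F(a_+,b_+)$ on this quotient. It is skew and kills the parallel fields $X_u$, so its image is orthogonal to $\mathfrak g_+$. This proves the curvature formulas.

It follows that $\operatorname{Ric}^+(a,b)=0$ if $a\in\mathfrak g_-$ or $b\in\mathfrak g_+$. For $u\in\mathfrak p_+$ and $v\in\mathfrak p_-$, compute the trace of $c\mapsto R^+(c,u)v$ in the decomposition $T_oM=\mathfrak p_+\oplus\mathfrak g_-$. The result is $\sum_i\langle A^*F(x_i,u)v,x_i\rangle$, which is (4).

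Finally, along a curve in $\mathcal B$ we have $\dot H=d\omega_{\dot A}$ and $(\dot g-\omega_{\dot A})(a,b)=-2\langle\dot Aa_+,b_-\rangle$. So $\dot A=\mathcal R(A)$ gives a solution of (1). ∎

Exchanging $G_+$ and $G_-$ replaces $A$ by $A^*$ and $H$ by $-H$. Since $\operatorname{Ric}^-(b,a)=\operatorname{Ric}^+(a,b)$, we get
$$\mathcal R(A^*)=\mathcal R(A)^*, \tag{11}$$
where the left side refers to the exchanged triple.

Let $\mathfrak l\supseteq\mathfrak k$ be an isotropic subalgebra. It is the graph of an isometric isomorphism $\mathfrak l_+\to\mathfrak l_-$, and we identify both $\mathfrak l_\pm$ with $\mathfrak l$. Put $\mathfrak m=\mathfrak l\ominus\mathfrak k$ and $\mathfrak q_\pm=\mathfrak g_\pm\ominus\mathfrak l_\pm$. For $|s|<1$, let $A_s\in\mathcal B$ be $s\cdot\mathrm{id}$ on $\mathfrak m$ and zero on $\mathfrak q_+$.

**Proposition 3.3.** *Suppose $[\mathfrak l,\mathfrak l]\subset\mathfrak k$; the case $\mathfrak l=\mathfrak k$ is allowed. Then $A=A_s$ gives a BRF pair, with $N_u=-\operatorname{ad}(Au)$ and*
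$$g(R^+(a,b)c,e)=-\big\langle A[a_{\mathfrak q_+},b_{\mathfrak q_+}],[c_{\mathfrak q_-},e_{\mathfrak q_-}]\big\rangle. \tag{12}$$

*Proof.* The space $\mathfrak m$ is central in $\mathfrak l$. For $v\in\mathfrak p_-$ we have $A^*v\in\mathfrak m$, so $[u,A^*v]\in\mathfrak q_+\subset\ker A$. Also $[Au,v]\in\mathfrak q_-\subset\ker A^*$. Hence $N_u=-\operatorname{ad}(Au)$.

As $A|_{\mathfrak l}$ is a homomorphism and $[\mathfrak l_+,\mathfrak q_+]\subset\mathfrak q_+$,
$$F(u,u')=\operatorname{ad}\big([Au,Au']-A[u,u']\big)=-\operatorname{ad}\big(A[u_{\mathfrak q_+},u'_{\mathfrak q_+}]\big).$$
This gives (12). In (4), use a basis adapted to $\mathfrak p_+=\mathfrak m\oplus\mathfrak q_+$. Each term has either $F(x_i,\cdot)=0$ or $Ax_i=0$, so $\mathcal R(A)=0$. ∎

## 4. Proof of Theorem A

By Section 3, the listed spaces are BRF and $\mathcal R(A_0)=0$. Conversely, let $(M,g,H)$ be simply connected, homogeneous and BRF.

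**Step 1: reduction to the compact case.** We have $\operatorname{Ric}=\frac14H^2\ge0$. By Cheeger–Gromoll [CG], $M=\mathbb R^m\times M'$ with $M'$ compact, and isometries preserve this splitting. For $Y$ tangent to $\mathbb R^m$ we have $|\iota_YH|^2=4\operatorname{Ric}(Y,Y)=0$. Being closed, $H$ is pulled back from $M'$. So assume $M$ is compact.

The identity component of the automorphism group of $(g,H)$ is compact and transitive. The orbit space of its semisimple part $G'$ is a torus, over which $M$ fibres with connected fibres. Since $\pi_1(M)=0$, this torus is a point. So $G'$ is transitive, and Section 2 applies to its universal cover.

**Step 2: the two parallel algebras.** By Lemma 2.1, the field $X_a^\pm$ is $\nabla^\pm$-parallel for each $a\in\mathfrak g'$. These fields preserve both connections. Therefore $[X_a^+,X_b^-]$ is parallel for both, and so for $\nabla$. It vanishes because $b_1(M)=0$. By equivariance,
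$$[X_a^\pm,X_b^\pm]=[X_a,X_b^\pm]=X^\pm_{[a,b]}.$$

Thus the maps $\rho_\pm:a\mapsto X_a^\pm$ are homomorphisms. Their images $\mathfrak g_\pm$ are commuting compact semisimple algebras of infinitesimal automorphisms. On each of them $g$ induces a constant inner product $\langle\,,\rangle$, which is invariant because the fields are Killing.

Since $X_a=X_a^++X_a^-$, the simply connected group $G=G_+\times G_-$ acts transitively. Its isotropy group $K$ at $o$ is connected.

**Step 3: identification with a model.** Define a $K$-equivariant map $A:\mathfrak g_+\to\mathfrak g_-$ by $\langle Au,v\rangle=-g_o(u,v)$. Then $g_o$ is given by (9). It is semidefinite with kernel $\mathfrak k$, so $\|A\|\le1$ and $\mathfrak k$ is the graph of $A$ over $\ker(1-A^*A)$. Hence $\mathfrak k$ is isotropic for $Q=\langle\,,\rangle_{\mathfrak g_+}-\langle\,,\rangle_{\mathfrak g_-}$. The singular value decomposition shows that $A\in\mathcal B$.

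Evaluating the torsion of $\nabla^\pm$ on parallel fields gives $H(u,u')=-[u,u']$ and $H(v,v')=[v,v']$. These are the identities (10). They determine $H$, since among any three elements of $\mathfrak g_+\cup\mathfrak g_-$ two lie in the same summand. So $(g,H)=(g_A,H_A)$, and $\mathcal R(A)=0$ by Proposition 3.2. ∎

## 5. The flow

### 5.1. Gradient structure

Let $S=\operatorname{scal}-\frac1{12}|H|^2$, where we use full tensor norms. For an invariant variation $(h,d\beta)$ of an invariant pair, the usual first variation formula [GS] reads
$$dS=-\langle\operatorname{Ric}^+,h-\beta\rangle .$$
Write $H=H(0)+db$ with $b$ invariant. Then (1) is the gradient flow of $2S$ in the variables $(g,b)$, for the metric $|h|_g^2+|\beta|_g^2$. In particular
$$\dot S=\tfrac12\big(|\dot g|_g^2+|\dot b|_g^2\big).$$
This has two consequences.

**(G1)** If $S$ is bounded above along a solution, the solution is immortal. Indeed, on a finite interval $\int(|\dot g|_g+|\dot b|_g)\,dt<\infty$, so $(g,b)$ stays in a compact set.

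**(G2)** If $(g,H)$ stays in a compact set, it converges to a BRF pair. Indeed, $S$ and the metric are unchanged when a closed invariant form is added to $b$. So $(g,H)$ follows a real-analytic gradient flow on the finite-dimensional quotient. Precompact trajectories of such flows converge to critical points, by Łojasiewicz's theorem [Ł].

### 5.2. Degenerating metrics

The next lemma is in the spirit of the scalar curvature estimates of [BWZ, Bö].

**Lemma 5.1.** *Let $g_n$ be invariant metrics on $G/K$ that converge, as forms on $\mathfrak g$, to a semidefinite form with kernel $\mathfrak n$.*

*(a) If $\mathfrak n\ne\mathfrak k$ and $\operatorname{scal}(g_n)$ is bounded below, then $\mathfrak n$ contains a subalgebra $\mathfrak l\supsetneq\mathfrak k$.*

*(b) If $\operatorname{scal}(g_n)\to+\infty$, then $\mathfrak n$ contains such a subalgebra with $[\mathfrak l,\mathfrak l]\not\subset\mathfrak k$.*

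*Proof.* Fix an invariant inner product on $\mathfrak g$ and let $\mathfrak p=\mathfrak k^\perp$. Choose orthonormal bases $e_1,\dots,e_d$ of $\mathfrak p$, depending on $n$, that diagonalize both $g_n$ and the Casimir operator of $\mathfrak k$. Let the respective eigenvalues be $\lambda_1\le\dots\le\lambda_d$ and $\kappa_i\ge0$. Put $c_{ijk}=\langle[e_i,e_j],e_k\rangle$.

The Killing form $B$ satisfies $-B(e_i,e_i)=2\kappa_i+\sum_{j,k}c_{ijk}^2$. The standard formula [Be, 7.39] therefore becomes
$$\operatorname{scal}(g_n)=\sum_i\frac{\kappa_i}{\lambda_i}+\sum_{i<j<k}c_{ijk}^2\,r_{ijk},$$
where
$$r_{ijk}=\frac1{\lambda_j}+\frac1{\lambda_k}-\frac{\lambda_i}{2\lambda_j\lambda_k}-\frac{(\lambda_k-\lambda_j)^2}{2\lambda_i\lambda_j\lambda_k}.$$
Note that $\lambda_jr_{ijk}\le2$, and that $\lambda_jr_{ijk}\to-\infty$ if $\lambda_k/\lambda_j\to\infty$.

Pass to a subsequence on which the $e_i$ converge, the $\kappa_i$ are constant, and the ratios $\lambda_{i+1}/\lambda_i$ converge in $[1,\infty]$. Call $m$ a *break* if $\lambda_m\to0$ and either $m=d$ or $\lambda_{m+1}/\lambda_m\to\infty$. Breaks exist when $\mathfrak n\neq\mathfrak k$. For a break $m$ put
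$$W_m=\operatorname{span}(e_1,\dots,e_m),\qquad \alpha_m=\sum_{i<j<k\le m}c_{ijk}^2,\qquad \gamma_m=\sum_{i<j\le m<k}c_{ijk}^2 .$$
If $\lambda_j\to0$ and $m$ is the first break with $m\ge j$, then $\lambda_m/\lambda_j$ is bounded. Hence there are a constant $C$ and a sequence $L_n\to\infty$ with
$$\operatorname{scal}(g_n)\le C+\sum_{m\text{ break}}\frac{C(\kappa_1+\dots+\kappa_m+\alpha_m)-L_n\gamma_m}{\lambda_m}. \tag{13}$$

For large $n$ the space $W_m$ is $K$-invariant. So $\mathfrak l_m=\mathfrak k\oplus\lim W_m\subset\mathfrak n$ is a subalgebra exactly when $\gamma_m\to0$.

For the first break $m$, (13) gives $\lambda_m\operatorname{scal}(g_n)\le C'-L_n\gamma_m$. If the scalar curvature is bounded below, this forces $\gamma_m\to0$. This proves (a).

*Claim: if $\mathfrak l_m$ is a toral subalgebra, then $\alpha_m=O(\gamma_m)$.*

In this case $\lim W_m$ is abelian and $\kappa_1=\dots=\kappa_m=0$. So $W_m$ commutes with $\mathfrak k$, and $[W_m,W_m]\subset\mathfrak p$. Suppose that $\alpha_m>0$ and $\gamma_m/\alpha_m\to0$ along a subsequence.

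Let $P$ be the orthogonal projection onto $W_m$. For some $i\le m$, the skew operator $P\operatorname{ad}(e_i)|_{W_m}$ has an eigenvalue $\sqrt{-1}\,\mu$ with $\mu\ge c\sqrt{\alpha_m}$, where $c>0$ depends only on $d$. Let $y\in W_m\otimes\mathbb C$ be a unit eigenvector. The operator $T=\operatorname{ad}(e_i)/(\sqrt{-1}\,\mu)$ is a Hermitian derivation of $\mathfrak g\otimes\mathbb C$, and
$$|Ty-y|=O\big(\sqrt{\gamma_m/\alpha_m}\big)\to0 .$$

Thus the distance from $y$ to the sum of the positive eigenspaces of $T$ tends to zero. Every element of that sum is ad-nilpotent. So a subsequential limit $y_\infty$ is an ad-nilpotent unit vector. But $y_\infty$ lies in the complexification of an abelian subalgebra of $\mathfrak g$, so $\operatorname{ad}y_\infty$ is semisimple. Hence $\operatorname{ad}y_\infty=0$, which is impossible in a semisimple algebra. This proves the claim.

By the claim, each break for which $\mathfrak l_m$ is a toral subalgebra contributes a nonpositive term to (13) for large $n$. If $\operatorname{scal}(g_n)\to\infty$, there is therefore a first break $m$ for which $\mathfrak l_m$ is not a toral subalgebra. For this $m$ we again have $\lambda_m\operatorname{scal}(g_n)\le C'-L_n\gamma_m$, so $\gamma_m\to0$. Thus $\mathfrak l_m$ is a subalgebra, and it is not toral. ∎

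### 5.3. Immortality and convergence

Consider any invariant solution in the class $Q$. By (8), the metrics $g_t$ are bounded above, and the kernel of every subsequential limit is $Q$-isotropic. Also $\operatorname{scal}(g_t)\ge S(t)\ge S(0)$.

Suppose all isotropic extensions are toral. By Lemma 5.1(b), $\operatorname{scal}(g_t)$ is bounded above. Then so is $S$, and the solution is immortal by (G1). This proves the "if" statement of Theorem B(1).

Suppose there is no isotropic extension. By Lemma 5.1(a), $g_t$ stays in a compact set of metrics. Then $|H|^2=12(\operatorname{scal}-S)$ is bounded, and (G2) proves Theorem B(2).

### 5.4. Finite-time singularities

Let $\mathfrak l$ be a non-toral isotropic extension. Replacing it by $\mathfrak k+[\mathfrak l,\mathfrak l]$, we may assume that $\mathfrak m=\mathfrak l\ominus\mathfrak k\neq0$ contains no nonzero central element of $\mathfrak l$. Let $\mathcal B_{\mathfrak l}$ consist of those $A\in\mathcal B$ that vanish on $\mathfrak q_+$ and restrict to a symmetric endomorphism of $\mathfrak m$.

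*The flow preserves $\mathcal B_{\mathfrak l}$.* Let $A\in\mathcal B_{\mathfrak l}$ and $v\in\mathfrak q_-$. Then $N_uv=-[Au,v]\in\mathfrak q_-$, so $F(x_i,u)v$ is orthogonal to $Ax_i$. Thus $\mathcal R(A)$ takes values in $\mathfrak m$, and by (11) it also vanishes on $\mathfrak q_+$. For $u,v\in\mathfrak m$, formula (4) involves only brackets in $\mathfrak l$, and it reads the same for the exchanged triple. By (11), $\mathcal R(A)|_{\mathfrak m}$ is symmetric.

Let $\{e_i\}$ be an orthonormal eigenbasis of $A|_{\mathfrak m}$, with eigenvalues $s_i$. Put $c_{ijk}=\langle[e_i,e_j],e_k\rangle$ and $\kappa_k=\sum_i|[e_i,e_k]_{\mathfrak k}|^2$. Then
$$N_{e_i}e_j=\sum_kc_{ijk}\frac{s_js_k-s_i}{1-s_k^2}\,e_k,\qquad N_z=-\operatorname{ad}z\quad(z\in\mathfrak k).$$
The eigenspaces of $A$ are $\mathfrak k$-invariant, so $[e_i,e_k]_{\mathfrak k}=0$ unless $s_i=s_k$. Formula (4) gives
$$\langle\mathcal R(A)e_k,e_k\rangle=\kappa_ks_k+\sum_{i,j}c_{ijk}^2\frac{s_i}{1-s_i^2}\left[\frac{(s_i-s_js_k)(s_is_j-s_k)}{1-s_j^2}+s_j-s_is_k\right].$$
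Over the denominator $(1-s_i^2)(1-s_j^2)$, the numerator is
$$s_is_j(s_i^2-s_j^2)+s_is_j(1+s_k^2)-2s_i^2s_k .$$
Symmetrizing in $i$ and $j$, we obtain
$$\langle\mathcal R(A)e_k,e_k\rangle=\kappa_ks_k+\sum_{i,j}c_{ijk}^2\frac{(s_i-s_js_k)(s_j-s_is_k)}{(1-s_i^2)(1-s_j^2)}. \tag{14}$$
Expressions of this form are known in physics as beta functions of current–current deformations; see for instance [GSSS].

Suppose $s=s_k>0$ is the smallest eigenvalue. Then $s_i-s_js\ge s(1-s_j)$ for all $i,j$, so each fraction in (14) is at least $s^2/4$. Hence
$$\langle\mathcal R(A)e_k,e_k\rangle\ge\frac{s^2}4\Big(2\kappa_k+\sum_{i,j}c_{ijk}^2\Big)=\frac{s^2}4|\operatorname{ad}_{\mathfrak l}e_k|^2\ge\varepsilon s^2,$$
where $\varepsilon>0$ depends only on $\mathfrak l$ and $\mathfrak k$.

Start the flow at $A_{s_0}$ with $s_0>0$ arbitrarily small. The smallest eigenvalue $s(t)$ is locally Lipschitz and satisfies $\dot s\ge\varepsilon s^2$ almost everywhere. Since $s<1$, the solution leaves every compact subset of $\mathcal B$ before time $1/(\varepsilon s_0)$. By (9) the metric degenerates. This completes the proof of Theorem B(1).

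### 5.5. Proof of Theorem B(3)

For a toral extension, the pairs given by $A_s$ are BRF by Proposition 3.3, and they degenerate as $s\to1$. They are critical points of $S$ in one class, so $S=\frac16|H|^2>0$ does not depend on $s$.

The tensor (12) is affine in $s$. It is not constant, because $\mathfrak m$ acts faithfully on $\mathfrak q_+$ and on $\mathfrak q_-$, the algebras $\mathfrak g_\pm$ having no centre. The metric on the orthogonal summands $\mathfrak q_\pm$ of $T_oM$ does not depend on $s$. So the homothety invariant $|R^+|^2/S^2$ is a nonconstant quadratic polynomial in $s$. ∎

### 5.6. Proof of Corollary C

Take any $G$-invariant BRF pair in the class $Q$, and let $\rho_\pm$ be the homomorphisms of Section 4 for the given group $G$. By (7), $\rho_+$ is nonzero on $\mathfrak g_+$. If it were also nonzero on $\mathfrak g_-$, it would be injective. We would then have $\dim\mathfrak g>\dim M$ independent parallel fields, which is impossible.

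Hence $\rho_+(\mathfrak g_-)=0$, and likewise $\rho_-(\mathfrak g_+)=0$. By (7) and Step 3 of Section 4, the pair is $(g_A,H_A)$ for some $A\in\mathcal B$.

Suppose $\operatorname{Hom}_K(\mathfrak p_+,\mathfrak p_-)=0$. Then $\mathcal B=\{A_0\}$, so $\mathfrak k$ has no isotropic extension. Theorem B(2) gives convergence to the standard pair. For uniqueness, note that $H^3(M;\mathbb R)=\mathbb RQ$. A BRF pair in the zero class would have $H=0$, since $H$ is harmonic. It would then be flat by [AK], which is impossible on $M$.

Now suppose $\mathfrak p_+$ and $\mathfrak p_-$ share an irreducible summand. If it is trivial, unit fixed vectors $t_\pm\in\mathfrak p_\pm$ give a toral extension $\mathfrak k\oplus\mathbb R(t_++t_-)$. So the flow has other fixed points.

If the summand is nontrivial, linearize (4) at $A_0$. There $F(x,u)=-\operatorname{ad}(A_0[x,u])$ for $x,u\in\mathfrak p_+$. Let $\{z_\alpha\}$ be an orthonormal basis of $\mathfrak k_+$. For $D\in\operatorname{Hom}_K(\mathfrak p_+,\mathfrak p_-)$,
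$$\langle d\mathcal R_{A_0}(D)u,v\rangle=-\sum_{i,\alpha}\langle[x_i,u],z_\alpha\rangle\langle[\sigma z_\alpha,v],Dx_i\rangle=\sum_\alpha\langle[\sigma z_\alpha,Du],[\sigma z_\alpha,v]\rangle .$$
So $d\mathcal R_{A_0}$ is composition with the Casimir operator, and it has a positive eigenvalue. The unstable manifold of $A_0$ therefore contains a nonconstant solution. Along it $S$ is increasing and exceeds $S(g_0,H_0)$, so it cannot converge to the standard pair. ∎

## 6. Strong HKT manifolds

Let $\mathfrak h\subset\mathfrak a$ be compact Lie algebras with an invariant inner product. Call an orthogonal complex structure on $\mathfrak a\ominus\mathfrak h$ *admissible* if it commutes with $\operatorname{ad}\mathfrak h$ and $\langle[x,y],z\rangle=0$ for all $x,y,z$ of type $(1,0)$. The first condition implies
$$\langle w,[y,z]\rangle=\langle[w,y],z\rangle=0\quad\text{for }w\in\mathfrak h\otimes\mathbb C\text{ and }y,z\text{ of type }(1,0). \tag{15}$$
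Consequently, for $\mathfrak h\subset\mathfrak a\subset\mathfrak b$, the direct sum of admissible structures on $\mathfrak a\ominus\mathfrak h$ and $\mathfrak b\ominus\mathfrak a$ is admissible on $\mathfrak b\ominus\mathfrak h$.

**Proposition 6.1.** *Let $(G,Q,K)$ be an isotropic triple. Admissible structures $I_+$ on $\mathfrak g_+=\mathfrak g_+\ominus0$ and $I_-$ on $\mathfrak p_-=\mathfrak g_-\ominus\mathfrak k_-$ induce an orthogonal, $\nabla^+$-parallel, integrable complex structure $I$ for the standard pair.*

*Proof.* Let $\mathcal V\subset TM$ be spanned by the fields $X_u$, and let $\mathcal H=\mathcal V^\perp$. Both subbundles are $G$-invariant and $\nabla^+$-parallel, and $\mathcal H_o=\mathfrak p_-$.

On $\mathcal V$ set $IX_u=X_{I_+u}$. This is parallel by Lemma 3.1. On $\mathcal H$ let $I$ be the $G$-invariant extension of $I_-$. There $\nabla^+_{X_a}I=[\Lambda_a,I]$. At $o$, Proposition 3.3 gives $\Lambda_a|_{\mathfrak p_-}=-\operatorname{ad}(A_0a_+)$, which commutes with $I_-$. So $I$ is parallel.

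For fields $Y,Z$ of type $(1,0)$ we have $[Y,Z]=\nabla^+_YZ-\nabla^+_ZY-H(Y,Z)$. Hence $I$ is integrable if $H^{3,0}=0$. At $o$ we check the four cases in (3), with $v,v',v''\in\mathfrak p_-$:

* the two pure components vanish by admissibility;
* $H_0(u,u',v)=0$, since $A_0$ takes values in $\mathfrak k_-$;
* $H_0(u,v,v')=0$ by (15).

Translating by an element of $G$ only replaces $I_+$ by an $\operatorname{Ad}$-conjugate, which is again admissible. So $H^{3,0}=0$ everywhere. ∎

The next lemma is Joyce's construction [J].

**Lemma 6.2.** *For $k\ge1$, the space $\mathfrak{su}(k+2)\ominus\mathfrak{su}(k)$ has three admissible structures satisfying the quaternion relations.*

*Proof.* The space is $\mathbb Re_0\oplus\mathfrak{su}(2)\oplus\mathfrak f$, where $\mathfrak f=\operatorname{Hom}(\mathbb C^k,\mathbb C^2)$ and $e_0$ spans the centre of $\mathfrak s(\mathfrak u(k)\oplus\mathfrak u(2))$. Let $e_1,e_2,e_3\in\mathfrak{su}(2)$ be the unit quaternions, and normalize $|e_0|=|e_1|$.

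Let $I_j$ act as $\operatorname{ad}e_j$ on $\mathfrak f$, and as left multiplication by $e_j$ on $\mathbb Re_0\oplus\mathfrak{su}(2)\cong\mathbb H$. These operators are orthogonal, commute with $\mathfrak{su}(k)$, and satisfy the quaternion relations.

The $(1,0)$-space of $I_1$ is spanned by $e_0-ie_1$, $e_2-ie_3$ and $\mathfrak f^{1,0}$. On these, $\operatorname{ad}e_1$ has eigenvalues $0$, $2i$ and $i$. The invariant form $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on three eigenvectors unless their eigenvalues sum to zero. That forces all three to be multiples of $e_0-ie_1$, and then it vanishes by skew-symmetry. The same argument applies to $I_2$ and $I_3$. ∎

**Proof of Theorem D.** Give both factors the inner product $-\operatorname{tr}(xy)$ and embed $SU(n)$ as a diagonal block in each. This is an isotropic triple. Apply Lemma 6.2 along the chains
$$0=\mathfrak{su}(1)\subset\mathfrak{su}(3)\subset\dots\subset\mathfrak{su}(2m+1),\qquad \mathfrak{su}(n)\subset\mathfrak{su}(n+2)\subset\dots\subset\mathfrak{su}(n+2r).$$
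We obtain quaternionic triples of admissible structures on $\mathfrak g_+$ and on $\mathfrak p_-$. By Proposition 6.1 the standard pair is strong HKT.

If $n$ is odd, then $n+2r$ is odd and $2m+1-n$ is even. So the factors can be exchanged, which gives a second triple, parallel for $\nabla^-$.

The holonomy algebra of an invariant connection is the smallest space that contains the curvature operators at $o$ and is stable under all $[\Lambda_a,\cdot]$ [KN, Ch. X, §4]. The algebra $\mathfrak{su}(n)$ acts faithfully on $\mathfrak p_+$, so the elements $A_0[x,x']$ with $x,x'\in\mathfrak p_+$ span $\mathfrak k_-$. By (12), the curvature operators span $\operatorname{ad}(\mathfrak k_-)|_{\mathfrak p_-}\cong\mathfrak{su}(n)$. This space is stable under all $[\Lambda_a,\cdot]$, so it is the holonomy algebra.

The homotopy sequence of $K\to G\to M$ shows that $M$ is 2-connected. This excludes a hyperkähler factor of positive dimension, which would give $b_2>0$.

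Finally, $\pi_*(SU(n))\otimes\mathbb Q$ injects into $\pi_*(G)\otimes\mathbb Q$. So $\pi_3(M)$ has rank one, $\pi_5(M)$ has positive rank, and $\pi_{2n+1}(M)$ has rank two. A compact simply connected Lie group with the first two properties is some $SU(N)$, and all homotopy groups of $SU(N)$ have rank at most one. So $M$ is not homotopy equivalent to a compact Lie group. ∎
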